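\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Sh}{\mathsf H}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}

\title[Ergodic approximation for heterochaos baker maps]
{Ergodic approximation for heterochaos baker maps and the Dyck system:\\ the exact loss of entropy and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Dyck system, and for the heterochaos baker maps with arbitrary parameters, we determine which invariant measures are limits of ergodic measures and how much entropy must be lost in the approximation. An invariant measure gives rise to two finite measures on a full shift, which record the types of the unpaired left and right brackets. It is a limit of ergodic measures if and only if one of the two dominates the other, and the loss equals the entropy of the smaller one. As applications we obtain level-2 large deviation principles with explicit rate functions, for the Lebesgue measure and for the periodic points of the Dyck system.
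\end{abstract}

\section{Introduction}
For a Borel map $T$ of a compact metric space, we write $\M(T)$ for the space of invariant Borel probability measures with the weak* topology, and $h(\mu)$ for the entropy of $\mu\in\M(T)$. We call $\mu$ {\it approachable} if it is a limit of ergodic measures, and then put
\[h^*(\mu)=\sup\Big\{\limsup_{n\to\infty}h(\mu_n)\colon \mu_n\in\M(T)\text{ ergodic},\ \mu_n\to\mu\Big\}.\]
If $h^*(\mu)\geq h(\mu)$ we call $\mu$ {\it entropy approachable}. Under specification and its weak forms all invariant measures are entropy approachable, and this is a basic tool in the theory of large deviations \cite{EKW94,PS05}. For systems without this property two problems arise: to describe the approachable measures, and to compute $h^*$.

The Dyck system is a classical example of such a system. It has exactly two ergodic measures of maximal entropy \cite{Kri74}, and its ergodic measures are not dense, see \cite{GK18,ShTY24}. Takahasi and Yamamoto \cite{TY22} identified it as the coding space of a family of piecewise affine maps which generalize the heterochaos baker maps of \cite{STY21}. For a restricted range of parameters, they proved that these maps have exactly two ergodic measures of maximal entropy, and that the midpoint of the two is approachable but not entropy approachable. The restriction in the first statement was removed by Saiki, Takahasi, Yamamoto and Yorke \cite{STYY24}. The second statement rests on Ruelle's inequality, which gives an upper bound for $h^*$ but not its value.

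In this paper we solve both problems, for every invariant measure and all parameters. We first recall the two systems.

\subsection{Generalized heterochaos baker maps}
Fix an integer $m\geq2$ and $a,b\in(0,\frac1m)$. For $1\leq i\leq m$ put
\[\Omega_{\alpha_i}=[(i-1)a,ia)\times[0,1]^2,\qquad
\Omega_{\beta_i}=[ma,1]\times\left[\tfrac{i-1}{m},\tfrac im\right)\times[0,1],\]
where the middle interval of $\Omega_{\beta_m}$ is taken to be closed. Define $f_{a,b}\colon[0,1]^3\to[0,1]^3$ by
\[f_{a,b}(x,y,z)=\begin{cases}
\left(\frac{x-(i-1)a}{a},\ \frac{y+i-1}{m},\ (1-mb)z\right)&\text{on }\Omega_{\alpha_i},\\[1mm]
\left(\frac{x-ma}{1-ma},\ my-i+1,\ bz+1-mb+b(i-1)\right)&\text{on }\Omega_{\beta_i}.
\end{cases}\]
The first two coordinates define a map $f_a$ of $[0,1]^2$. The letter $f$ stands for either map, and for $f_a$ the $z$-coordinate is to be ignored throughout. The {\it itinerary} of a point $p$ is the sequence $(\omega_n)_{n\geq0}$ given by $f^n(p)\in\Omega_{\omega_n}$.

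\subsection{The Dyck system}
Let $D=\{\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_m\}$. We view $\alpha_i$ and $\beta_i$ as the left and the right bracket of {\it type} $i$. A word in $D$ is {\it admissible} if it does not reduce to $0$ under the rules $\alpha_i\beta_i=1$ and $\alpha_i\beta_j=0$ $(i\neq j)$. The Dyck shift $\Sigma_D\subset D^{\mathbb Z}$ consists of the sequences all of whose subwords are admissible, and $\sigma$ denotes the left shift on it.

For $\mu\in\M(f)$, the law of the itinerary extends to a shift invariant measure $\bar\mu$ on $D^{\mathbb Z}$, which is carried by $\Sigma_D$ (Lemma~\ref{coding}). Krieger's measure $\nu_\alpha\in\M(\sigma)$ is obtained by choosing independently at each position one of the $m+1$ equally likely options $\alpha_1,\ldots,\alpha_m$, ``right bracket'', and giving each right bracket the type of the left bracket that it closes. Its mirror image is $\nu_\beta$. These are the ergodic measures of maximal entropy $\log(m+1)$ for $\sigma$. Those for $f$ are denoted by $\mu_\alpha$, $\mu_\beta$, and satisfy $\bar\mu_\alpha=\nu_\alpha$, $\bar\mu_\beta=\nu_\beta$ \cite{STYY24,TY22}.

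\subsection{Statements of results}
Two brackets of $\omega\in\Sigma_D$ which cancel each other in the reduction of some subword are {\it partners}. A bracket without a partner is {\it free}. Let $U_\alpha$ (resp. $U_\beta$) be the set of $\omega$ such that $\omega_0$ is a free left (resp. right) bracket. Let $Y=\{1,\ldots,m\}^{\mathbb N}$, with the shift $\theta$. We define two sequences of types:
\begin{itemize}
\item $c_\alpha(\omega)$ lists the free left brackets at positions $\leq0$, from right to left;
\item $c_\beta(\omega)$ lists the free right brackets at positions $\geq0$, from left to right.
\end{itemize}
For $\nu\in\M(\sigma)$ and $\gamma\in\{\alpha,\beta\}$, Poincar\'e's recurrence theorem gives $c_\gamma(\omega)\in Y$ for $\nu$-a.e. $\omega\in U_\gamma$. We put
\[P_\gamma(\nu)=(c_\gamma)_*(\nu|_{U_\gamma}).\]
This finite measure on $Y$ is $\theta$-invariant, because the first return map to $U_\gamma$ preserves $\nu|_{U_\gamma}$. For $\mu\in\M(f)$ we put $P_\gamma(\mu)=P_\gamma(\bar\mu)$.

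The mass of a finite measure $P$ is denoted by $|P|$. If $P$ is invariant we set $h(P)=|P|\,h(P/|P|)$, with $h(0)=0$. Then $h(P+P')=h(P)+h(P')$. The largest measure below both $P$ and $P'$ is denoted by $P\wedge P'$.

In the next two theorems $T$ is any one of $\sigma$, $f_a$, $f_{a,b}$, with arbitrary $a,b\in(0,\frac1m)$.

\begin{theorema}[Approachability]
A measure $\mu\in\M(T)$ is approachable if and only if
\[P_\alpha(\mu)\leq P_\beta(\mu)\quad\text{or}\quad P_\beta(\mu)\leq P_\alpha(\mu).\]
The approachable measures form a nowhere dense subset of $\M(T)$.
\end{theorema}

\begin{theoremb}[The loss of entropy]
If $\mu\in\M(T)$ is approachable, then
\[h^*(\mu)=h(\mu)-h\big(P_\alpha(\mu)\wedge P_\beta(\mu)\big).\]
So $\mu$ is entropy approachable if and only if the smaller of $P_\alpha(\mu)$, $P_\beta(\mu)$ has zero entropy. In particular, for all $a,b$ and $t\in[0,1]$ the measure $t\mu_\alpha+(1-t)\mu_\beta$ is approachable, and
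\begin{equation}\label{segment}
h^*(t\mu_\alpha+(1-t)\mu_\beta)=\log(m+1)-\min\{t,1-t\}\,\frac{m-1}{m+1}\log m.
\end{equation}
\end{theoremb}

The result of \cite[Theorem~C]{TY22} is that the left side of \eqref{segment} is less than $\log(m+1)$ when $t=\frac12$, $\frac1{m(m+1)}<a<\frac1{m+1}$ and $b\leq a$. The bound obtained there is $-\log\sqrt{a(1-ma)}$, which is never below $\log(2\sqrt m)$. For $m=2$ this is $1.039\ldots$, whereas the true value is $0.983\ldots$.

One motivation in \cite{TY22} was to extend the theory of large deviations to systems in which entropy approachability fails. Our last theorem does this for the present systems. Probability measures $\mathbb P_n$ on a compact metric space satisfy the {\it large deviation principle} (LDP) with a lower semicontinuous rate function $I$ if
\[\liminf_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal G)\geq-\inf_{\mathcal G}I,\qquad
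\limsup_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal C)\leq-\inf_{\mathcal C}I\]
for all open $\mathcal G$ and closed $\mathcal C$. Write $\delta^n_p=\frac1n\sum_{j=0}^{n-1}\delta_{T^jp}$. Let $\varphi^u(\omega)$ be $-\log a$ if $\omega_0$ is a left bracket and $-\log(1-ma)$ otherwise. For $\nu\in\M(\sigma)$, with $P_\gamma=P_\gamma(\nu)$, put
\[J(\nu)=\int\varphi^ud\nu-h(\nu)+h(P_\alpha\wedge P_\beta)+|P_\beta-P_\alpha\wedge P_\beta|\log m.\]

\begin{theoremc}[Large deviations]\
\begin{itemize}
\item[(a)] For all $a,b$, the laws of $\delta_p^n$ under the Lebesgue measure satisfy the LDP in the space of Borel probability measures on the phase space of $f$. The rate function is convex, and equals $J(\bar\mu)$ at each $\mu\in\M(f)$.
\item[(b)] The laws of $\delta_\omega^n$ under the uniform distribution on ${\rm Per}_n=\{\omega\in\Sigma_D\colon\sigma^n\omega=\omega\}$ satisfy the LDP. The rate function equals $\log(m+1)-h^*(\nu)$ at each approachable $\nu\in\M(\sigma)$, and $\infty$ elsewhere.
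\end{itemize}
\end{theoremc}

The rate function in (a) is given at all measures in \eqref{rate}. The LDP in (b) is the subject of Takahasi's preprint \cite{T25}. The formula for the rate function stated there agrees with ours when $P_\alpha=0$ or $P_\beta=0$. In the arXiv version that we consulted, it takes the value $\infty$ at all other measures. This cannot hold: the periodic points $(\alpha_1^k\beta_1^k)^\infty$ already force a finite rate at $\frac12(\delta_{\alpha_1^\infty}+\delta_{\beta_1^\infty})$. Theorem~C(b) supplies the missing values, and its proof does not use \cite{T25}.

\subsection{Structure of the paper}
Section~2 treats the statistics of free brackets and the passage between $f$ and $\sigma$. Section~3 contains the proofs of the theorems, which are outlined as follows.

The measures $P_\alpha$ and $P_\beta$ are not continuous functions of $\nu$, but their difference is, and for ergodic $\nu$ one of them vanishes. This gives the necessity in Theorem~A. The continuity comes from Brooks' counting quasimorphisms \cite{Bro81} (for quasimorphisms on subshifts see \cite{CR25}). For the upper bound on $h^*$, we estimate the entropy of a long word conditioned on its unpaired right brackets, by cutting it into blocks as in Misiurewicz's proof of the variational principle. For the lower bounds we glue ascending words to descending words, independently given their common sequence of free types. This is a finite form of the relatively independent joining. It extends the construction in \cite{TY22}, where a word is glued to its own mirror image. The common sequence is counted once instead of twice, and this accounts for the loss of entropy.

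\section{Symbolic dynamics}
In this section we introduce a compact extension of $\Sigma_D$ which also covers the phase space of $f$. The Shannon entropy of a random variable is denoted by $\Sh$, and $S_ng=\sum_{j=0}^{n-1}g\circ\sigma^j$.

We use two classical facts, neither of which requires ergodicity. Suppose an invertible map $\sigma$ preserves a finite measure $\nu$. Let $U$ be a measurable set with return time $\tau$ and return map $\sigma_U$, and let $Z=\bigcup_{j\in\mathbb Z}\sigma^jU$. {\it Kac's formula} states that $\int_US_\tau g\,d\nu=\int_Zg\,d\nu$ for bounded $g$. {\it Abramov's formula} \cite{Abr59} states, in our normalization, that the entropy of $\nu|_U$ under $\sigma_U$ equals $h(\nu|_Z)$.

\subsection{Stacks}
An admissible word $w$ reduces to $\beta_{j_1}\cdots\beta_{j_p}\alpha_{i_1}\cdots\alpha_{i_q}$ with $p,q\geq0$. We put
\[w^\beta=j_1\cdots j_p,\qquad w^\alpha=i_q\cdots i_1.\]
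A {\it stack} is a finite or infinite sequence of types. We let $\alpha_i$ carry a stack $t$ to $it$, and $\beta_i$ carry $it$ to $t$. Reading letters from left to right, a word $w$ acts on a stack exactly when $w$ is admissible and the stack has the form $w^\beta t$. The result is $w^\alpha t$. Hence, if $vw$ is admissible, there is a word $t$ for which one of the following holds:
\begin{equation}\label{compose}
\begin{split}
&v^\alpha=w^\beta t,\quad (vw)^\alpha=w^\alpha t,\quad (vw)^\beta=v^\beta;\\
&w^\beta=v^\alpha t,\quad (vw)^\alpha=w^\alpha,\quad (vw)^\beta=v^\beta t.
\end{split}
\end{equation}

Let $\hS$ be the set of $\xi=(\omega_n,s_n)_{n\in\mathbb Z}\in(D\times Y)^{\mathbb Z}$ such that $\omega_n$ carries $s_n$ to $s_{n+1}$ for all $n$. It is compact and invariant under the shift, again denoted by $\sigma$. We write $\M(\hS)$ for its invariant probability measures. By compactness the projection $\pr\colon\xi\mapsto\omega$ maps $\hS$ onto $\Sigma_D$, so $\pr_*$ maps $\M(\hS)$ onto $\M(\sigma)$. Subsets of $\Sigma_D$ and functions on it are pulled back to $\hS$ without change of notation.

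A function on $\hS$ has {\it range $k$} if it depends only on $\omega_{-k},\ldots,\omega_k$ and the first $k$ symbols of $s_0$. Since $\omega$ and $s_0$ determine $\xi$, the functions of finite range are dense in $C(\hS)$. From now on $w_n=\omega_0\cdots\omega_{n-1}$.

\begin{lemma}\label{fiber}
For $\hat\nu\in\M(\hS)$ we have $h(\hat\nu)=h(\pr_*\hat\nu)$.
\end{lemma}
\begin{proof}
Partition $\hS$ according to $\omega_0$ and the first $k$ symbols of $s_0$. The name of length $n$ of a point is determined by $w_n$ and the $k$ symbols of $s_0$ that follow $w_n^\beta$. Its entropy is therefore at most $\Sh(w_n)+k\log m$. Divide by $n$ and let $n\to\infty$, then $k\to\infty$.
\end{proof}

\subsection{Free brackets}
Define heights $H_n(\omega)$ by $H_0=0$ and $H_{n+1}-H_n=1$ or $-1$ according as $\omega_n$ is a left or a right bracket. The word between two partners reduces to $1$, so it contains no free bracket. Consequently the word between two consecutive free brackets reduces to $1$. A free left bracket never lies to the left of a free right bracket.

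Let $Z_\alpha$ (resp. $Z_\beta$) be the set of sequences having free left (resp. right) brackets arbitrarily far in both directions. Let $Z_0$ be the set of sequences with no free bracket. These three sets are invariant and disjoint. By recurrence their union has full measure for every $\nu\in\M(\sigma)$. This is the trichotomy of \cite{Kri74}. By Birkhoff's theorem the drift $d(\omega)=\lim_{n\to\infty}H_n/n$ exists a.e. It is negative a.e. on $Z_\beta$, since free brackets have positive frequency there and the height drops by one from each to the next.

The {\it mirror map} reverses time and exchanges $\alpha_i$ with $\beta_i$. It acts on $\M(\sigma)$ as a homeomorphism that preserves entropy and ergodicity. It exchanges $P_\alpha$ with $P_\beta$, and $w^\alpha$ with $w^\beta$.

For a nonempty word of types $u$, let $[u]\subset Y$ be its cylinder, and let $\#_u(t)$ be the number of occurrences of $u$ in a word $t$, overlaps allowed.

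\begin{lemma}\label{count}
For $\nu\in\M(\sigma)$ and $\gamma\in\{\alpha,\beta\}$ the following hold:
\begin{itemize}
\item[(a)] $\frac1n\int\#_u(w_n^\gamma)d\nu\to P_\gamma(\nu)[u]$ for every $u$. In particular $\frac1n\int|w_n^\gamma|d\nu\to|P_\gamma(\nu)|$.
\item[(b)] $\liminf_{n\to\infty}\frac1n\Sh(w_n^\gamma)\geq h(P_\gamma(\nu))$, where $\omega$ has law $\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
By the mirror symmetry we may take $\gamma=\beta$. We have $w_n^\beta=e_nc_n$, where $e_n$ lists the types of the right brackets in $[0,n)$ whose partners have negative positions, and $c_n$ lists the types of the free right brackets in $[0,n)$. By invariance,
\[\int|e_n|d\nu=\sum_{j=0}^{n-1}\nu\{\omega_0\text{ is a right bracket with a partner at distance}>j\}=o(n).\]
Up to an error $|e_n|+|u|$, the number $\#_u(w_n^\beta)$ equals the number of $j\in[0,n)$ with $\sigma^j\omega\in U_\beta\cap c_\beta^{-1}[u]$. The latter has integral $nP_\beta[u]$, which proves (a).

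The word $c_n$ is determined by $w_n^\beta$ and $|c_n|$. For a nonempty word $c$, summing over the position of the first free right bracket gives $\nu\{c_n=c\}\leq nP_\beta[c]$. Hence
\[\Sh(w_n^\beta)\geq\Sh(c_n)-\log(n+1)\geq\int_{\{c_n\neq\emptyset\}}-\log P_\beta[c_n]\,d\nu-2\log(n+1).\]
By the Shannon--McMillan--Breiman theorem there is a $\theta$-invariant function $\hbar\geq0$ such that $\int\hbar\,dP_\beta=h(P_\beta)$ and $-\frac1k\log P_\beta[t_1\cdots t_k]\to\hbar(t)$ for $P_\beta$-a.e. $t$. On $Z_\beta$ the map $c_\beta$ pulls $P_\beta$-null sets back to $\nu$-null sets, and $c_n$ is a prefix of $c_\beta(\omega)$. Also $|c_n|/n$ converges a.e. to the Birkhoff average $\vartheta$ of the indicator of $U_\beta$. So $-\frac1n\log P_\beta[c_n]\to\vartheta\cdot\hbar\circ c_\beta$ a.e. on $Z_\beta$. Since $\hbar\circ c_\beta$ is $\sigma$-invariant,
\[\int_{Z_\beta}\vartheta\cdot\hbar\circ c_\beta\,d\nu=\int_{U_\beta}\hbar\circ c_\beta\,d\nu=h(P_\beta).\]
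Fatou's lemma now gives (b).
\end{proof}

\subsection{The coding of invariant measures}
The coding of $f$ is studied in \cite{STYY24,TY22}. We need a version that includes the measures on the boundaries of the domains, and so we give a full proof.

Extend each branch $f|_{\Omega_\gamma}$, $\gamma\in D$, to an affine map. Let $G_\gamma$ be the inverse of its $x$-component and $K_\gamma$ its $z$-component. Both are contractions of $[0,1]$. Define a continuous map $\Pi=(x,y,z)$ on $\hS$ by
\[x=\lim_{n\to\infty} G_{\omega_0}\cdots G_{\omega_n}(0),\quad y=\sum_{k\geq1}\frac{s_0(k)-1}{m^k},\quad z=\lim_{n\to\infty} K_{\omega_{-1}}\cdots K_{\omega_{-n}}(0).\]
The point $\Pi(\xi)$ lies in the closure of $\Omega_{\omega_0}$, and the corresponding branch sends it to $\Pi(\sigma\xi)$. For $y<1$ let $s(y)\in Y$ be the stack which represents $y$ and does not end in $m^\infty$. Put $s(1)=m^\infty$.

\begin{lemma}\label{coding}\
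\begin{itemize}
\item[(a)] For each $\mu\in\M(f)$ there is $\hat\mu\in\M(\hS)$ with $\Pi_*\hat\mu=\mu$ and $\pr_*\hat\mu=\bar\mu$. We have $h(\mu)=h(\bar\mu)$, and $\bar\mu$ is ergodic if $\mu$ is.
\item[(b)] If $\hat\nu\in\M(\hS)$ and $\hat\nu\{s_0=m^\infty\}=0$, then $\mu=\Pi_*\hat\nu$ belongs to $\M(f)$ and $\bar\mu=\pr_*\hat\nu$. If $\hat\nu$ is ergodic, so is $\mu$.
\item[(c)] For $\hat\nu\in\M(\hS)$, the measure $\Pi_*\hat\nu$ determines $\pr_*\hat\nu$. The map $\mu\mapsto\bar\mu$ is continuous on $\M(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $\{y<1\}$ is mapped into itself. So along $\mu$-a.e. orbit either $y<1$ at all times or $y=1$ at all times. In both cases the $n$-th letter $\omega_n$ of the itinerary carries $s(y_n)$ to $s(y_{n+1})$, where $y_n$ is the $y$-coordinate at time $n$. Thus $(p_n)_{n\in\mathbb Z}\mapsto(\omega_n,s(y_n))_{n\in\mathbb Z}$ maps a.e. two-sided orbit in the natural extension of $(f,\mu)$ to a point $\xi\in\hS$. Since $\Pi(\sigma^n\xi)=p_n$, this map is an isomorphism onto some $\hat\mu$. Natural extensions preserve entropy and ergodicity, so Lemma~\ref{fiber} completes the proof.

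(b) We have $\Pi(\xi)\in\Omega_{\omega_0}$ except possibly in two cases. In the first, $\omega_0$ is a left bracket and $x(\sigma\xi)=1$, that is, $\omega_n$ is a right bracket for all $n\geq1$. By recurrence this event is null for every invariant measure. In the second, $\omega_0$ is a right bracket and $s_1=m^\infty$, which is null by assumption. So a.e. $f\circ\Pi=\Pi\circ\sigma$, and the itinerary of $\Pi(\xi)$ is $(\omega_n)_{n\geq0}$.

(c) Let $\phi(\omega)$ be $(\omega_n)_{n\geq0}$ with the types of the right brackets erased. The first case in (b) being null, $\phi(\omega)$ is a.e. the itinerary of $x(\xi)$ under the $x$-component of $f$. So $\phi(\omega)$ and $d(\omega)$ are a.e. given by Borel functions of $x(\xi)$ that do not depend on $\hat\nu$. Note also that $\phi(\omega)$ and $s_0$ determine $(\omega_n,s_n)_{n\geq0}$. Consider the invariant sets
\[E_0=\{d\geq0\},\quad E_1=\{d<0,\ s_0\text{ ends in }m^\infty\},\quad E_2=\{d<0\}\setminus E_1.\]
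We show that the law of $(x,y)$ determines the law of $\omega$ on each of them.

On $E_0$, the law of $\phi(\omega)$ determines by stationarity the law of the two-sided erased sequence. That sequence determines $\omega$, since a.e. on $E_0$ all right brackets have partners.

Every orbit in $E_1$ visits $U=\{d<0,\ y=1\}\subset E_1$. On $U$ we have $s_0=m^\infty$, so there $(\omega_n,s_n)_{n\geq0}$ is a function of $x$. Kac's formula for $U$ then determines the law of $(\omega_n,s_n)_{n\geq0}$ on $E_1$.

By subtraction we now know the law of $(x,y)$ on $E_2$. There $s_0=s(y)$, so we know the law of $\omega$ on $E_2$ as well.

Finally let $\mu_n\to\mu$ in $\M(f)$. Any limit point $\hat\nu$ of $\hat\mu_n$ satisfies $\Pi_*\hat\nu=\mu=\Pi_*\hat\mu$, and hence $\pr_*\hat\nu=\bar\mu$. So $\bar\mu_n\to\bar\mu$.
\end{proof}

\section{Invariant measures}
We prove the upper bounds in Section~\ref{upper-sec} and carry out the gluing in Section~\ref{glue-sec}. The theorems are deduced in Sections~\ref{pfab} and \ref{pfc}. For a given $\nu\in\M(\sigma)$ we abbreviate
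\[Q=P_\alpha\wedge P_\beta,\qquad P^+=P_\alpha-Q,\qquad P^-=P_\beta-Q.\]
Thus $P^+-P^-$ is the Jordan decomposition of $P_\alpha-P_\beta$. Its minimality gives $\theta_*P^\pm\geq P^\pm$, with equality because the masses agree. So $P^\pm$ and $Q$ are invariant. For a finite invariant measure $R$ on $Y$ put $\Delta(R)=|R|\log m-h(R)$. The function $\Delta$ is additive and non-negative, and hence monotone.

\subsection{Entropy bounds}\label{upper-sec}
Let $W_j$ be random admissible words of deterministic lengths $n_j\to\infty$. We say that they {\it simulate} $\nu\in\M(\sigma)$ if, for every $L$, the subword of $W_j$ of length $L$ at an independent uniformly distributed position converges in law to $w_L$ under $\nu$. Put $q_u(w)=\#_u(w^\alpha)-\#_u(w^\beta)$.

\begin{prop}\label{upper}
If the words $W_j$ simulate $\nu$, then the following hold:
\begin{itemize}
\item[(a)] $\frac1{n_j}\E q_u(W_j)\to P_\alpha[u]-P_\beta[u]$ for every $u$;
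\item[(b)] $\limsup_j\frac1{n_j}\Sh(W_j\mid W_j^\beta)\leq h(\nu)-h(P_\beta)$;
\item[(c)] $\limsup_j\frac1{n_j}\big(\Sh(W_j)-\E|W_j^\beta|\log m\big)\leq h(\nu)-h(Q)-|P^-|\log m$;
\item[(d)] if $\E|W_j^\beta|=o(n_j)$, then $P_\beta\leq P_\alpha$ and $\limsup_j\frac1{n_j}\Sh(W_j)\leq h(\nu)-h(Q)$.
\end{itemize}
\end{prop}
\begin{proof}
We write $W$, $n$ for $W_j$, $n_j$. Fix $L$. For each offset $r\in\{0,\ldots,L-1\}$, cut $W$ into an initial piece of length $r$, blocks of length $L$, and a final piece shorter than $L$. Each of the $n-L+1$ positions of a subword of length $L$ is the position of a block for exactly one $r$. Let $\bar B$ be the subword at a uniformly distributed position.

(a) We have $0\leq\#_u(tt')-\#_u(t)-\#_u(t')<|u|$. By \eqref{compose} this implies
\[|q_u(vw)-q_u(v)-q_u(w)|\leq|u|\quad\text{whenever $vw$ is admissible}.\]
So $q_u(W)$ differs from the sum of $q_u$ over the blocks by at most $|u|(n/L+1)+2L$. Averaging over $r$ we get
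\[\limsup_{j\to\infty}\left|\frac1n\E q_u(W)-\frac1L\int q_u(w_L)d\nu\right|\leq\frac{|u|}L.\]
Let $L\to\infty$ and apply Lemma~\ref{count}(a).

(b) Let $W$ act on the finite stack $W^\beta$. The stack at the beginning of a block $B$ is determined by $W^\beta$ and the letters preceding $B$, and it has $B^\beta$ as a prefix. Given these data, $B^\beta$ is thus determined by its length. Hence the conditional entropy of $B$ given $W^\beta$ and the preceding letters is at most $\log(L+1)+\Sh(B\mid B^\beta)$. We sum over the blocks and average over $r$. Conditioning on the position can only decrease entropy, so
\[\Sh(W\mid W^\beta)\leq2L\log(2m)+\frac nL\big(\log(L+1)+\Sh(\bar B\mid\bar B^\beta)\big).\]
As $j\to\infty$, $\Sh(\bar B\mid\bar B^\beta)$ tends to $\Sh(w_L)-\Sh(w_L^\beta)$ computed under $\nu$. Let $L\to\infty$ and apply Lemma~\ref{count}(b).

(c) Pass to a subsequence which realizes the upper limit, and along which $R[u]=\lim\frac1n\E\#_u(W^\beta)$ exists for all $u$. Both $\sum_i\#_{ui}(t)$ and $\sum_i\#_{iu}(t)$ differ from $\#_u(t)$ by at most $1$. So $R$ defines a finite invariant measure on $Y$, of mass $\lim\frac1n\E|W^\beta|$. By (a),
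\[(R+P_\alpha-P_\beta)[u]=\lim\frac1n\E\#_u(W^\alpha)\geq0\quad\text{for all }u.\]
Together with $R\geq0$ this gives $R\geq P^-$.

Let $p$ be a positive probability vector on $\{1,\ldots,m\}^k$, and fix an offset $r<k$. Cut each word of types of length at most $n$ into blocks of length $k$ as above. Give it the weight $\frac1{n+1}m^{-l}\prod_B p(B)$, where $l<2k$ is the number of letters outside the blocks. The weights sum to $1$. Gibbs' inequality, averaged over $r$, yields
\[\Sh(W^\beta)\leq\log(n+1)+2k\log m-\frac1k\sum_{|u|=k}\E\#_u(W^\beta)\log p(u).\]
Divide by $n$, let $j\to\infty$, take the infimum over $p$, and let $k\to\infty$. We obtain $\limsup\frac1n\Sh(W^\beta)\leq h(R)$. Adding (b), we see that the left side of (c) is at most
\[h(\nu)-h(P_\beta)-\Delta(R)\leq h(\nu)-h(P_\beta)-\Delta(P^-)=h(\nu)-h(Q)-|P^-|\log m.\]

(d) Here $R=0$, so $P^-=0$, and (c) gives the bound.
\end{proof}

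\subsection{Gluing along the free brackets}\label{glue-sec}
For $g\in C(\hS)$ and an admissible word $w$, put
\[g^*(w)=\sup\{S_{|w|}g(\xi)\colon\xi\in\hS,\ \omega_0\cdots\omega_{|w|-1}=w\}.\]
Then $g^*(vw)\leq g^*(v)+g^*(w)$ whenever $vw$ is admissible. A random word of finite mean length has finite entropy, and we use this without further comment.

\begin{prop}\label{glue}
Let $\hat\nu\in\M(\hS)$ and $\nu=\pr_*\hat\nu$. There are random nonempty admissible words $V_N$, with finite mean lengths $\ell_N\to\infty$, such that:
\begin{itemize}
\item[(a)] almost surely $V_N^\alpha$ or $V_N^\beta$ is empty; $V_N^\alpha$ is always empty if $P^+=0$, and $V_N^\beta$ is always empty if $P^-=0$; moreover $\E|V_N^\beta|/\ell_N\to|P^-|$;
\item[(b)] $\limsup_N\E g^*(V_N)/\ell_N\leq\int g\,d\hat\nu$ for every $g\in C(\hS)$;
\item[(c)] $\liminf_N\Sh(V_N)/\ell_N\geq h(\nu)-h(Q)$.
\end{itemize}
\end{prop}
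\begin{proof}
For a finite measure $\lambda$ on a countable set, put $\Sh(\lambda)=-\sum_w\lambda(w)\log(\lambda(w)/|\lambda|)$. Concavity gives $\Sh(\lambda+\lambda')\geq\Sh(\lambda)+\Sh(\lambda')$. For a finite invariant measure $R$ on $Y$, let $\Sh_N(R)$ be this entropy for the weights of the cylinders of length $N$. Then $\Sh_N(R)=Nh(R)+o(N)$. Until Step~3 we fix $g$ of range $k$ and assume $N\geq k^2$.
\medskip

\noindent{\it Step 1. Ascending and descending words.}
Let $\gamma\in\{\alpha,\beta\}$. For $\omega\in U_\gamma\cap Z_\gamma$, let $0=\tau_0<\tau_1<\cdots$ be the non-negative positions of the free brackets, and put $T_\gamma=\omega_0\cdots\omega_{\tau_N-1}$. Let $\lambda_\gamma$ be the law of $T_\gamma$ under $\nu|_{U_\gamma}$.

The word $T_\gamma$ consists of $N$ free brackets, each followed by a word that reduces to $1$. So $T_\alpha^\beta$ and $T_\beta^\alpha$ are empty. The word $T_\beta^\beta$ is the prefix of length $N$ of $c_\beta(\omega)$, and $T_\alpha^\alpha$ is that of $c_\alpha(\sigma^{\tau_{N-1}}\omega)$. Therefore
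\begin{equation}\label{marginal}
\lambda_\gamma\{w\colon w^\gamma=c\}=P_\gamma[c]\quad\text{for }c\in\{1,\ldots,m\}^N.
\end{equation}

The partition of $U_\gamma$ by the word $\omega_0\cdots\omega_{\tau_1-1}$ has finite entropy, and is a two-sided generator for the return map. The word $T_\gamma$ determines the name of length $N$ for this partition. By Abramov's formula,
\begin{equation}\label{abramov}
\Sh(\lambda_\gamma)\geq Nh(\nu|_{Z_\gamma}).
\end{equation}

For a point of $\hS$ over $\omega$, the first $k$ symbols of $s_j$ are determined by $T_\gamma$ if $\gamma=\alpha$ and $\tau_k\leq j<\tau_N$. The same is true if $\gamma=\beta$ and $0\leq j\leq\tau_{N-k}$. So $T_\gamma$ determines all terms of $S_{\tau_N}g$ with at most $2k+\tau_k$, respectively $2k+\tau_N-\tau_{N-k}$, exceptions. By Kac's formula these numbers have integral at most $3k$ over $U_\gamma$, and
\begin{equation}\label{gfree}
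\int g^*d\lambda_\gamma\leq\int_{U_\gamma}S_{\tau_N}g\,d\hat\nu+6k\|g\|=N\int_{Z_\gamma}g\,d\hat\nu+6k\|g\|.
\end{equation}

\noindent{\it Step 2. Balanced words.}
For $\xi\in\hS$ over $Z_0$, let $t$ be the $\lfloor\sqrt N\rfloor$ symbols of $s_0$ that follow $w_N^\beta$. Put $T_0=Aw_NB$, where $A$ is the word of left brackets with $A^\alpha=w_N^\beta t$, and $B$ is the word of right brackets with $B^\beta=w_N^\alpha t$. Then $T_0$ reduces to $1$. Let $\lambda_0$ be its law under $\hat\nu|_{Z_0}$.

Lemma~\ref{count}(a), applied to $\nu|_{Z_0}$, gives $\int_{Z_0}(|A|+|B|)d\hat\nu=o(N)$. Take any point of $\hS$ that reads $T_0$. While it reads the middle part $w_N$, the first $\lfloor\sqrt N\rfloor$ symbols of its stacks agree with those of $\xi$. Hence $g^*(T_0)\leq S_Ng(\xi)+\|g\|(4k+|A|+|B|)$. Also $w_N$ is determined by $T_0$ and $|A|\leq2N$. It follows that
\begin{equation}\label{zero}
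\int g^*d\lambda_0\leq N\int_{Z_0}g\,d\hat\nu+o(N),\qquad\Sh(\lambda_0)\geq Nh(\nu|_{Z_0})-\log(2N+1).
\end{equation}

\noindent{\it Step 3. Pairing.}
If $P_\gamma[c]>0$, let $\lambda_\gamma^c$ be the probability measure obtained by conditioning $\lambda_\gamma$ on $\{w^\gamma=c\}$. Let $\lambda_\alpha^c*\lambda_\beta^c$ be the law of $vw$, where $v$ and $w$ are independent with laws $\lambda_\alpha^c$ and $\lambda_\beta^c$. Such a word $vw$ reduces to $1$, because $v^\alpha=c=w^\beta$. Summing over $c\in\{1,\ldots,m\}^N$, define
\[\rho_\alpha=\sum_cP^+[c]\lambda_\alpha^c,\quad\rho_\beta=\sum_cP^-[c]\lambda_\beta^c,\quad\rho_{\alpha\beta}=\sum_cQ[c]\,\lambda_\alpha^c*\lambda_\beta^c,\]
and $\rho=\rho_\alpha+\rho_\beta+\rho_{\alpha\beta}+\lambda_0$. The mass $\kappa=|P^+|+|P^-|+|Q|+\nu(Z_0)$ of $\rho$ is positive and independent of $N$. Let $V_N$ have law $\rho/\kappa$.

We have $P_\alpha=P^++Q$ and $P_\beta=P^-+Q$. By the subadditivity of $g^*$ and \eqref{marginal}, \eqref{gfree}, \eqref{zero},
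\[\int g^*d\rho\leq\int g^*d(\lambda_\alpha+\lambda_\beta+\lambda_0)\leq N\int g\,d\hat\nu+o(N).\]
Taking $g=\pm1$ gives $\kappa\ell_N=N+o(N)$. So (b) holds for functions of finite range. It extends to all of $C(\hS)$, since $|g_1^*(w)-g_2^*(w)|\leq|w|\,\|g_1-g_2\|$. Item (a) holds by construction, since $\int|w^\beta|d\rho=N|P^-|$.

To prove (c), write $\varepsilon_\gamma(c)=\Sh(\lambda_\gamma^c)$. The chain rule gives
\[\begin{split}
\Sh(\lambda_\gamma)&=\Sh_N(P_\gamma)+\textstyle\sum_cP_\gamma[c]\varepsilon_\gamma(c),\\
\Sh(\rho_\alpha)&=\Sh_N(P^+)+\textstyle\sum_cP^+[c]\varepsilon_\alpha(c),\\
\Sh(\rho_\beta)&=\Sh_N(P^-)+\textstyle\sum_cP^-[c]\varepsilon_\beta(c),\\
\Sh(\rho_{\alpha\beta})&\geq\Sh_N(Q)+\textstyle\sum_cQ[c](\varepsilon_\alpha(c)+\varepsilon_\beta(c))-O(\log N).
\end{split}\]
In the last line, the first two terms on the right are the entropy of the pair $(v,w)$, which is determined by $vw$ and $|v|$. Passing from the pair to $vw$ costs at most $\int\log|vw|\,d\rho_{\alpha\beta}$. This is $O(\log N)$ by Jensen's inequality, because $\int|vw|\,d\rho_{\alpha\beta}\leq N$. Adding up,
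\[\begin{split}
\Sh(\rho)\geq{}&\Sh(\lambda_\alpha)+\Sh(\lambda_\beta)+\Sh(\lambda_0)\\
&+N\big(h(P^+)+h(P^-)+h(Q)-h(P_\alpha)-h(P_\beta)\big)-o(N).
\end{split}\]
The expression in parentheses equals $-h(Q)$. By \eqref{abramov} and \eqref{zero} we get $\Sh(\rho)\geq N(h(\nu)-h(Q))-o(N)$, and (c) follows.
\end{proof}

\subsection{Proofs of Theorems A and B}\label{pfab}
Put $\eta(t)=-t\log t-(1-t)\log(1-t)$.
\medskip

\noindent{\it Necessity and the upper bound.}
By Lemma~\ref{coding}(a) and (c) it is enough to treat $T=\sigma$. Let $\nu_j\to\nu$ with $\nu_j$ ergodic. We may assume that $h(\nu_j)$ converges. Each $\nu_j$ is carried by one of $Z_\alpha$, $Z_\beta$, $Z_0$. After passing to a subsequence and applying the mirror map if necessary, we have $P_\beta(\nu_j)=0$ for all $j$.

By Lemma~\ref{count}(a) there is $n_j\geq j$ with $\int|w_{n_j}^\beta|d\nu_j\leq n_j/j$. Let $W_j$ be $w_{n_j}$ under $\nu_j$. These words simulate $\nu$, and $h(\nu_j)\leq\Sh(W_j)/n_j$. Proposition~\ref{upper}(d) gives $P_\beta(\nu)\leq P_\alpha(\nu)$ and $\lim h(\nu_j)\leq h(\nu)-h(Q)$.
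\medskip

\noindent{\it Sufficiency and the lower bound.}
Let $\mu\in\M(T)$ satisfy $P^-=0$ or $P^+=0$. If $T=\sigma$, let $\hat\nu$ be any lift of $\mu$ to $\M(\hS)$. If $T=f$, let $\hat\nu=\hat\mu$. Take $V_N$ from Proposition~\ref{glue}. Append to it the letter $\alpha_1$ if $P^-=0$, and the letter $\beta_1$ otherwise. This does not affect (b) and (c) of the proposition, and we keep the notation $V_N$, $\ell_N$.

Concatenate independent copies $v_i$, $i\in\mathbb Z$, of $V_N$. If $P^-=0$, all $v_i^\beta$ are empty, and we define the stack at the beginning of $v_i$ to be $v_{i-1}^\alpha v_{i-2}^\alpha\cdots$. Otherwise all $v_i^\alpha$ are empty, and we define it to be $v_i^\beta v_{i+1}^\beta\cdots$. In both cases we obtain a point of $\hS$ whose stacks contain the symbol $1$ infinitely often.

The tower with height $|v_0|$ over the Bernoulli shift of the $v_i$ is ergodic. By Abramov's formula its entropy is $\Sh(V_N)/\ell_N$. The concatenation maps it onto an ergodic measure $\hat\nu_N\in\M(\hS)$, with $\hat\nu_N\{s_0=m^\infty\}=0$. For $g\in C(\hS)$ we have $\int g\,d\hat\nu_N\leq\E g^*(V_N)/\ell_N$. Proposition~\ref{glue}(b) for $\pm g$ shows that $\hat\nu_N\to\hat\nu$.

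A point of the tower is determined by $\omega$ together with the binary sequence that marks the beginnings of the words $v_i$. The marks have frequency $1/\ell_N$, so
\[h(\pr_*\hat\nu_N)\geq\frac{\Sh(V_N)}{\ell_N}-\eta(1/\ell_N)\geq h(\mu)-h(Q)-o(1).\]
If $T=\sigma$, the measures $\pr_*\hat\nu_N$ are the required approximations. If $T=f$, we take $\Pi_*\hat\nu_N$. By Lemma~\ref{coding}(a) and (b) these are ergodic elements of $\M(f)$ with the same entropies, and they converge to $\mu$.
\medskip

\noindent{\it Nowhere density.}
The set of approachable measures is closed, so we show that its complement is dense. Let $\mu\in\M(T)$. There are uncountably many mutually singular, fully supported Bernoulli measures on $Y$. Hence two of them, $R_1\neq R_2$, are singular to $P_\alpha(\mu)+P_\beta(\mu)$. Consider independent left brackets with types distributed as in $R_1$, and independent right brackets with types distributed as in $R_2$. Using Lemma~\ref{coding}(b) if $T=f$, we obtain $\mu_1,\mu_2\in\M(T)$ for which $(P_\alpha,P_\beta)$ equals $(R_1,0)$ and $(0,R_2)$ respectively. For $(1-2\epsilon)\mu+\epsilon\mu_1+\epsilon\mu_2$ with $0<\epsilon<\frac12$, the signed measure $P_\alpha-P_\beta$ takes both signs. So this measure is not approachable.
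\medskip

\noindent{\it Proof of \eqref{segment}.}
Let $R$ be the uniform Bernoulli measure on $Y$. Under $\nu_\alpha$ we have $P_\beta=0$, and the types of the left brackets are independent, uniform, and independent of the heights. So $P_\alpha(\nu_\alpha)$ is a multiple of $R$. Since $|w_n^\alpha|-|w_n^\beta|=H_n$, Lemma~\ref{count}(a) shows that its mass is $\int H_1d\nu_\alpha=\frac{m-1}{m+1}$. By symmetry, the measure $t\mu_\alpha+(1-t)\mu_\beta$ has
\[P_\alpha=t\,\frac{m-1}{m+1}R,\qquad P_\beta=(1-t)\frac{m-1}{m+1}R.\]
These are comparable and $h(R)=\log m$, so \eqref{segment} follows.\qed

\subsection{Proof of Theorem C}\label{pfc}
We first turn the random words of Proposition~\ref{glue} into words of a prescribed length.

\begin{lemma}\label{words}
Let $\hat\nu\in\M(\hS)$, $\nu=\pr_*\hat\nu$, $g_1,\ldots,g_q\in C(\hS)$ and $\epsilon>0$. For all large $n$ there is a set $\Gamma_n$ of admissible words of length $n$ such that $\log\#\Gamma_n\geq n(h(\nu)-h(Q)-\epsilon)$, and all $w\in\Gamma_n$ satisfy
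\[g_i^*(w)\leq n\Big(\int g_i\,d\hat\nu+\epsilon\Big)\quad(1\leq i\leq q),\qquad|w^\beta|\leq n(|P^-|+\epsilon).\]
If $P^-=0$, we can arrange that $w^\beta$ is empty for all $w\in\Gamma_n$.
\end{lemma}
\begin{proof}
Fix $N$ with $\ell=\ell_N\geq2$, put $V=V_N$, and fix $\delta>0$. Take $r=\lfloor(1-\delta)n/\ell\rfloor$ independent copies of $V$. Consider the sums over the copies of the length, of each $g_i^*$, of the length of the $\beta$-part, and of minus the logarithm of the probability of the word. By the weak law of large numbers, for large $n$ all these sums are within $\delta n$ of their means with probability at least $\frac12$. There are therefore at least $\frac12e^{r\Sh(V)-\delta n}$ such $r$-tuples, and their total lengths lie in $[(1-3\delta)n,n]$.

Given such a tuple, move the words with nonempty $\beta$-part to the front, keeping the order within each of the two groups. Concatenate, and append letters $\alpha_1$ up to length $n$. The words in the first group have empty $\alpha$-part, and all later ones have empty $\beta$-part. So the resulting word $w$ is admissible, and $w^\beta$ is the concatenation of the $\beta$-parts. Let $\Gamma_n$ be the set of these words. For $w\in\Gamma_n$,
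\[g_i^*(w)\leq r\E g_i^*(V)+\delta n(1+3\|g_i\|),\qquad|w^\beta|\leq r\E|V^\beta|+\delta n.\]
Each $w$ arises from at most $2^r\binom nr\leq\exp\big(n(\ell^{-1}\log2+\eta(1/\ell))\big)$ tuples. By Proposition~\ref{glue}, the assertions hold once $N$ is large and $\delta$ is small.
\end{proof}

We use the following criterion \cite[Theorem~4.1.11]{DZ98}. On a compact metric space, suppose that for every point $\mu$,
\begin{equation}\label{local}
\inf_{\mathcal G\ni\mu}\limsup_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal G)\leq-I(\mu)\leq\inf_{\mathcal G\ni\mu}\liminf_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal G),
\end{equation}
where $\mathcal G$ ranges over open sets. Then $I$ is lower semicontinuous and the LDP holds with rate function $I$. For empirical measures of a continuous map, \eqref{local} holds with $I=\infty$ at every non-invariant measure, since limits of empirical measures are invariant.
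\medskip

\noindent{\it Proof of (a).}
The first $n$ letters of an itinerary impose independent conditions on $x$ and on $y$. For an admissible word $w$ of length $n$, the set of points whose itinerary begins with $w$ has Lebesgue measure
\begin{equation}\label{leb}
\Leb(w)=e^{-S_n\varphi^u(w)}\,m^{-|w^\beta|}.
\end{equation}

For a point $p$ with $y<1$ we define $\xi(p)\in\hS$. For $n\geq0$ take the itinerary of $p$ and the stacks $s(y_n)$. For $n\geq1$ put $\omega_{-n}=\alpha_{s_0(n)}$ and $s_{-n}=\theta^ns_0$. We claim that the laws of $\delta^n_{\xi(p)}$ satisfy \eqref{local}, with rate $J(\pr_*\hat\nu)$ at each $\hat\nu\in\M(\hS)$. Write $\nu=\pr_*\hat\nu$.

Suppose the left inequality fails. Then there are $\epsilon>0$, neighborhoods $\mathcal G_j$ shrinking to $\hat\nu$, and $n_j\to\infty$ such that
\[\Leb\{p\colon\delta^{n_j}_{\xi(p)}\in\mathcal G_j\}\geq e^{-n_j(J(\nu)-\epsilon)}.\]
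Let $\Lambda_j$ be the set of the itineraries of length $n_j$ of these points. Let $W_j$ be distributed on $\Lambda_j$ proportionally to $\Leb(w)$. The words $W_j$ simulate $\nu$. By \eqref{leb} and Proposition~\ref{upper}(c),
\[\log\sum_{w\in\Lambda_j}\Leb(w)=\Sh(W_j)-\E|W_j^\beta|\log m-\E S_{n_j}\varphi^u(W_j)\leq-n_jJ(\nu)+o(n_j),\]
which is a contradiction.

For the right inequality, note that each neighborhood $\mathcal G$ of $\hat\nu$ contains a set
\[\Big\{\lambda\colon\int g_i\,d\lambda\leq\int g_i\,d\hat\nu+\epsilon\text{ for }1\leq i\leq q\Big\},\]
where $\epsilon>0$ may be taken arbitrarily small and $g_1=\varphi^u$. Take $\Gamma_n$ from Lemma~\ref{words}. If the itinerary of $p$ begins with a word in $\Gamma_n$, then $\delta_{\xi(p)}^n\in\mathcal G$. By \eqref{leb}, these points have measure at least $e^{-n(J(\nu)+\epsilon(2+\log m))}$. This proves the claim.

The points $\Pi(\sigma^n\xi(p))$ and $f^n(p)$ have the same $x$- and $y$-coordinates, and their $z$-coordinates differ by at most $\max\{b,1-mb\}^n$. So the distance between $\Pi_*\delta_{\xi(p)}^n$ and $\delta_p^n$ tends to $0$ uniformly in $p$. The LDP passes to continuous images and to exponentially equivalent sequences \cite[Theorems~4.2.1 and 4.2.13]{DZ98}. By Lemma~\ref{coding}(c), the resulting rate function for $\delta^n_p$ is
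\begin{equation}\label{rate}
I(\mu)=\begin{cases}J(\pr_*\hat\nu)&\text{if }\mu=\Pi_*\hat\nu\text{ with }\hat\nu\in\M(\hS),\\
\infty&\text{if there is no such }\hat\nu.\end{cases}
\end{equation}
By Lemma~\ref{coding}(a) it equals $J(\bar\mu)$ for $\mu\in\M(f)$. Finally,
\[J(\nu)=\int\varphi^ud\nu-h(\nu)+h(P_\beta)+\Delta(P^-).\]
The first three terms are affine in $\nu$. The last is convex, since the negative part of a signed measure is subadditive and $\Delta$ is additive, homogeneous and monotone. So $I$ is convex.
\medskip

\noindent{\it Proof of (b).}
For an open set $\mathcal G$ put $p_n(\mathcal G)=\#\{\omega\in{\rm Per}_n\colon\delta_\omega^n\in\mathcal G\}$. Set $h^*=-\infty$ outside the approachable measures. We prove \eqref{local} at each $\nu\in\M(\sigma)$, with $p_n$ in place of $\mathbb P_n$ and $h^*$ in place of $-I$.

Let $\mathcal G_j$ shrink to $\nu$, and let $n_j\to\infty$ satisfy $p_{n_j}(\mathcal G_j)>0$. Suppose $\omega\in{\rm Per}_n$ and $H_n(\omega)\geq0$. After shifting $\omega$ to a position in $[0,n)$ of least height, the word $w_n^\beta$ becomes empty. Symmetrically, if $H_n(\omega)\leq0$ then some shift makes $w_n^\alpha$ empty. Shifting does not change $\delta_\omega^n$. So, along a subsequence and up to the mirror map, at least $p_{n_j}(\mathcal G_j)/(2n_j)$ of the points counted have $w_{n_j}^\beta$ empty. Let $W_j$ be uniformly distributed on their words $w_{n_j}$. These simulate $\nu$. By Proposition~\ref{upper}(d) and Theorems~A and B, $\nu$ is approachable and $\limsup_j\frac1{n_j}\log p_{n_j}(\mathcal G_j)\leq h^*(\nu)$ along this subsequence. This gives the left inequality.

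Conversely, let $\nu$ be approachable. By the mirror symmetry we may assume $P^-=0$. Apply Lemma~\ref{words} to a lift of $\nu$, and to functions on $\Sigma_D$ that define a neighborhood of $\nu$ inside $\mathcal G$. Each $w\in\Gamma_n$ has empty $\beta$-part, so its periodic repetition lies in ${\rm Per}_n$ and is counted by $p_n(\mathcal G)$. This gives the right inequality.

By compactness these local estimates imply $\frac1n\log\#{\rm Per}_n\to\max h^*=\log(m+1)$. Dividing $p_n$ by $\#{\rm Per}_n$ completes the proof.\qed

\end{document}
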